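\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\jet}{\mathbf{j}}

\begin{document}

\title{Deforming convex solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify convex hyperbolic solid tori with a cone singularity of arbitrary angle along the core. The boundary is either polyhedral, with finite, ideal or truncated hyperideal vertices, or else compact, with no regularity assumption. The classifying invariant is the dual metric, whose range is given by inequalities of Hodgson--Rivin type. Irrational meridians are allowed, so the result also determines the whole Dehn surgery space. Uniqueness comes from a Stokes formula, and existence from a deformation of the cone angle.
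\end{abstract}

\maketitle

\section{Introduction}

A convex polyhedron of $\HH^3$ is determined by the way its support planes turn. For ideal polyhedra, this information is the list of exterior dihedral angles, and Rivin \cite{rivin} described the possible lists by linear conditions. Bao and Bonahon \cite{bao-bonahon} did the same for hyperideal polyhedra. For compact polyhedra one uses the \emph{dual metric}, obtained by gluing together the spherical polygons of outward normals at the vertices. Hodgson and Rivin \cite{hodgson-rivin} proved that a spherical cone metric on the sphere comes from a compact polyhedron, necessarily unique, if and only if
\begin{enumerate}[(I)]
\item its cone angles are larger than $2\pi$;
\item its closed geodesics are longer than $2\pi$.
\end{enumerate}

Gu\'eritaud \cite{gueritaud} extended Rivin's theorem to ideal solid tori with a cone angle $K\geq 0$ along the core. The new condition is that the dihedral angles met along any meridian add up to more than $K$. No upper bound on $K$ is needed, although cone manifolds with angles above $2\pi$ can be infinitesimally flexible \cite{izmestiev}. His proof, by volume maximization on a spun triangulation, requires all vertices to be ideal.

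\begin{question}
Is there such a classification, for every $K$, when the vertices are not ideal, or when the boundary is not polyhedral?
\end{question}

We show that there is, both for polyhedral solid tori of finite volume and for arbitrary compact convex solid tori (Theorem \ref{main}). The conditions on the dual metric are the analogues of (I) and (II), together with the requirement that the meridian be longer than $K$. For ideal and hyperideal vertices they become linear conditions on the dihedral angles (Corollary \ref{hyperideal}).

The closest earlier results concern two values of $K$. For $K=0$, Fillastre and Izmestiev \cite{fillastre-izmestiev} treated polyhedral boundaries with finite vertices, and their existence theorem is our starting point. For $K=2\pi$, Schlenker \cite{schlenker-smooth} treated smooth, strictly convex boundaries. Polyhedral analogues for other nonsingular manifolds are in \cite{schlenker-hyperideal} and \cite{prosanov}. For ideal vertices, deformations with arbitrary affine holonomy are studied in \cite{lam} in the language of circle patterns.

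As in \cite{gueritaud}, we look at the solid torus from one end of its core, so that support planes become hemispheres over an affine torus. An isometry between two dual metrics then gives two functions: the logarithm $w$ of the ratio of the radii, and a twisting angle $\psi$. Convexity implies $dw\wedge d\psi\geq 0$, while Stokes' formula shows that this form has integral zero. This argument, in the spirit of Herglotz \cite{herglotz}, is linear in the second derivatives. It therefore survives when they are only measures. For existence, we increase $K$ from $0$ using Alexandrov's method of invariance of domain, and then approximate. Both steps rest on one compactness statement.

Section \ref{statement} contains the definitions and the results. We prove that the conditions are necessary in Section \ref{necessary}, uniqueness in Section \ref{stokes}, and existence in Section \ref{existence}. Section \ref{angles} treats hyperideal vertices.

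\section{The main result}\label{statement}

Let $T$ be an oriented torus with universal cover $\Tt$. Fix $K\geq 0$ and a nonzero class $\mu\in H_1(T,\R)$. The main case is that of the boundary of a solid torus with meridian $\mu$.

Let $\E_K$ be the complex $z$-plane with the flat metric $|e^{Kz}dz|$. For $K>0$, it is the universal cover of a Euclidean plane punctured at a point $o$. The letters $c,x$ denote points of $\E_K$ read in Euclidean coordinates. Let $\HH_K$ be the completion of $\E_K\times\R_{>0}$ for the metric $(|dx|^2+dy^2)/y^2$. For $K>0$, completion adds an \emph{axis} above $o$, of infinite cone angle. Translations in $z$ are similarities of $\E_K$, and extend to isometries of $\HH_K$.

\begin{definition}
A \emph{realization} consists of an orientation-preserving isomorphism $\iota:H_1(T,\R)\to\mathbb{C}$ with $\iota(\mu)=i$, and a closed convex set $C\subset\HH_K$ invariant under the lattice $\Lambda=\iota(H_1(T,\mathbb{Z}))$. We require $C$ to contain a uniform neighborhood of the axis, or a horoball $\{y\geq y_0\}$ if $K=0$. Realizations that differ by a translation in $z$ are identified.
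\end{definition}

If $\mu$ is a primitive integral class, then $C/\Lambda$ is a convex solid torus with cone angle $K$ along the core, or a cusp if $K=0$. Every complete hyperbolic solid torus with locally convex boundary and with such a core in its interior arises in this way. Indeed, the completed universal cover of the complement of the core is $\CAT(-1)$, so it develops isometrically onto a convex subset of $\HH_K$. For general $\mu$, we get a structure with Dehn surgery coefficient $2\pi\mu/K$ in the sense of \cite{thurston}.

We have $C=\{y\geq h(x)\}$, where $|x|^2+h^2$ is locally convex. The zeros of $h$ are the \emph{ideal points}. We call $C$ \emph{compact} if it has none (for $K=0$, only $\partial C/\Lambda$ is then compact). We call $C$ \emph{polyhedral} if it is the complement of finitely many orbits of open half-balls centered on $\E_K$, and its ideal points are isolated.

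For $c\in\E_K$, let $r(c)$ be the Euclidean distance from $(c,0)$ to $C$. If $K>0$ then $\sup r(c)/|c-o|<1$, so the half-ball of center $c$ and radius $r(c)$ is always an ordinary one. These half-balls are bounded by the support planes of $C$, and they cover its complement. The points $(x,y)$ of $\overline C$ nearest to $(c,0)$ are the \emph{contact points} at $c$. The function
$$\Phi:=|c|^2-r^2=\max\,(2\langle c,x\rangle-|x|^2-y^2)$$
is locally convex. Where it is differentiable, the contact point is given by
\begin{equation}\label{contact}
x=\tfrac12\nabla\Phi=c-r\nabla r,\qquad y=r\sqrt{1-|\nabla r|^2}.
\end{equation}
The \emph{dual length} of a Lipschitz curve in $\{r>0\}$ is the total angle through which the support plane turns. It is the length for
$$g=\frac{|dc|^2-dr^2}{r^2}.$$

If $C$ is compact, then $r$ is $\lambda$-Lipschitz for some $\lambda<1$, and dual length defines the \emph{dual metric} $d_C$. For a smooth, strictly convex boundary, this is the third fundamental form.

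If $C$ is polyhedral, then $\E_K$ is tiled by the convex polygons $\Pi_v=\{r(c)=|c-v|\}$, one for each finite or ideal vertex $v$. For finite $v$, the map $c\mapsto(c-v)/r$ takes $(\Pi_v,g)$ isometrically to the spherical polygon of outward normals at $v$. For ideal $v$, it takes $\partial\Pi_v$ to the equator, and we replace $\Pi_v$ by a round hemisphere. This defines a spherical cone metric $d_C$, whose edge lengths are the exterior dihedral angles of $C$. In both cases, $d_C$ descends via $\iota$ to a metric on $T$, defined up to isotopy.

Let $d$ be a length metric on $T$ inducing its topology; we also write $d$ for its lift to $\Tt$. The \emph{stable norm} $\|\cdot\|_d$ is the norm on $H_1(T,\R)$ whose value on an integral class is the least length of a closed curve in that class. Closed geodesics are understood in the locally minimizing sense. Consider the conditions
\begin{equation}\label{cond}
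\left\{\begin{array}{ll}
\text{(i)} & d \text{ is locally } \CAT(1);\\
\text{(ii)} & \text{all closed geodesics of $\Tt$ are longer than $2\pi$;}\\
\text{(ii$'$)} & \text{the same, except for the boundaries of some round}\\
&\text{hemispheres with disjoint interiors;}\\
\text{(iii)} & \|\mu\|_d>K.
\end{array}\right.
\end{equation}

\begin{theorem}\label{main}
For every $K\geq0$ and every $\mu\neq 0$, the map $C\mapsto d_C$ is a bijection
\begin{enumerate}[\rm (A)]
\item from compact realizations to isotopy classes of length metrics on $T$ satisfying {\rm (i), (ii), (iii)};
\item from polyhedral realizations to isotopy classes of spherical cone metrics on $T$ satisfying {\rm (i), (ii$'$), (iii)}.
\end{enumerate}
\end{theorem}

Thus, for a fixed dual metric $d$ of either kind, the hyperbolic Dehn surgery space is exactly $\{\xi:\|\xi\|_d>2\pi\}\cup\{\infty\}$.

Now let $\mu$ be the meridian of a solid torus, and let $G$ be a cellulation of $T$. Assume that, in $\Tt$, the faces are embedded polygons with at least three sides, the vertices have degree at least three, and two faces share at most a vertex or an edge. A \emph{hyperideal realization} of $G$ is a polyhedral realization with the combinatorics of $G$ in which each vertex is either ideal or truncated by a face perpendicular to its neighbors. Given angles $\alpha(e)\in(0,\pi)$ on the edges, write $W$ for the total $\alpha$-weight of a path in the dual cellulation $G^*$.

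\begin{corollary}\label{hyperideal}
There is a hyperideal realization of $G$ with exterior dihedral angles $\alpha$ and cone angle $K$ if and only if the following hold, the first three in $\Tt$:
\begin{enumerate}[\rm (a)]
\item $W\geq2\pi$ for the boundary of each dual face;
\item $W>2\pi$ for every other simple cycle;
\item $W>\pi$ for every simple path that joins two corners of a dual face and is otherwise disjoint from that closed face;
\item $W+k\pi>K$ for every meridian made of dual edges and of $k\geq0$ arcs across dual faces.
\end{enumerate}
The ideal vertices are those with equality in {\rm (a)}. The realization is unique, and the correspondence between angles and realizations is a homeomorphism.
\end{corollary}

When all vertices are ideal, this recovers the classification in \cite{gueritaud}, where the conditions are phrased with curves embedded in $T$. We do not treat non-polyhedral boundaries with ideal points. Nor do we claim that dihedral angles alone suffice when there are finite vertices of degree four or more.

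\section{Geodesics of the dual metric}\label{necessary}

We begin with three tools.

\begin{fact}[{\cite[II.4.16]{bridson-haefliger}}]\label{systole}
Assume (\ref{cond}--i). If $\Tt$ is not $\CAT(1)$, it contains an isometrically embedded circle shorter than $2\pi$. In a $\CAT(1)$ space, local geodesics of length at most $\pi$ minimize. Hence, if $\Tt$ has a closed geodesic of length at most $2\pi$, it has an isometrically embedded one.
\end{fact}

\begin{observation}\label{uniform}
If length metrics $d_n$ converge uniformly to $d$ on $T$, then $|d_n-d|\leq o(1)(1+d)$ on $\Tt$: cut paths into short pieces. In particular the stable norms converge.
\end{observation}

\begin{observation}\label{lengths}
Suppose that $r_n\to r$ locally uniformly and that the $\Phi_n$ are locally convex. Then the dual length of a fixed Lipschitz curve $c(s)$ in $\{r>0\}$ converges. Indeed, for almost every $s$, any subgradient of $\Phi$ at $c(s)$ computes $(\Phi\circ c)'$, and limits of subgradients are subgradients. So dominated convergence applies.
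\end{observation}

Give $\R^2\times\R\times\R$ the Lorentzian form $(\zeta,s,t)\mapsto|\zeta|^2-st$, and put
$$u=\frac1r,\qquad N=u\,(c,1,\Phi),\qquad X=\frac1y\,(x,1,|x|^2+y^2).$$
Then $\langle N,N\rangle=1=-\langle X,X\rangle$ and $\langle dN,dN\rangle=g$. Convergence of realizations means convergence of $K$ and $\iota$, and locally uniform convergence of $r$.

\begin{proposition}\label{compactnec}
If $C$ is compact, then $d_C$ satisfies {\rm (\ref{cond}--i--ii--iii)} and depends continuously on $C$. Along a unit speed geodesic, $u''+u\geq0$. If $[p,q]$ is a geodesic of length $2t<\pi$ with midpoint $a$, then
\begin{equation}\label{midpoint}
N(p)+N(q)=2\cos t\;N(a)+Y,
\end{equation}
where $Y$ lies in the closed convex cone spanned by the vectors $X$ of the contact points along $[p,q]$.
\end{proposition}

\begin{proof}
First let $r$ be any smooth, positive, equivariant, $\lambda$-Lipschitz function with $\Phi$ locally convex, and define $(x,y)$ by (\ref{contact}). Then $X$ is the unit normal of the surface $N$ in de Sitter space. Geodesics satisfy
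\begin{equation}\label{ode}
N''+N=\kappa X,\qquad \kappa=\frac{D^2\Phi(c',c')}{2ry}\geq0.
\end{equation}
By the Gauss equation, $g$ has curvature at most $1$. Integrating (\ref{ode}) against $\sin(t-|s|)$ gives (\ref{midpoint}). The coordinates of (\ref{ode}) give $u''+u\geq0$ and $(uc)''+uc=(u''+u)x$, that is,
$$(u^2c')'=-(u''+u)\nabla r.$$
Write $u'/u=\tan\vartheta$, so that $c'=re^{i\sigma}/\cos\vartheta$ for some angle $\sigma$. The component of $\nabla r$ along $c'$ is $-\sin\vartheta$. Its normal component is therefore at most $(\lambda^2-\sin^2\vartheta)^{1/2}\leq\lambda\cos\vartheta$ in absolute value. Hence
\begin{equation}\label{turning}
|\sigma'|\leq\lambda\cos^2\vartheta\;\frac{u''+u}{u}=\lambda(1+\vartheta').
\end{equation}
A closed plane curve has total absolute curvature at least $2\pi$ (Fenchel). So closed geodesics of $\E_K$ have length at least $2\pi/\lambda$, and $(\E_K,g)$ is $\CAT(1)$ by Fact \ref{systole}. A shortest closed curve in a primitive class $\gamma$ is simple, so $\sigma$ varies by $K\operatorname{Im}\iota(\gamma)$ along it. Thus $|K\operatorname{Im}\iota(\gamma)|\leq\lambda\|\gamma\|$. By homogeneity and density, $\|\mu\|\geq K/\lambda$.

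In general, mollify the periodic function $r^2/|e^{Kz}|^2$ in the variable $z$. This averages $r^2$ over translates of $C$. It preserves the convexity of $\Phi$ and, by Minkowski's inequality, the Lipschitz bound. So $r$ is a limit of smooth functions $r_n$ as above.

For any such sequence, with metrics $d_n$, Observation \ref{lengths} gives $\limsup d_n\leq d_C$. Along $d_n$-geodesics between two fixed points, $\sigma_n$ and $\vartheta_n$ have uniformly bounded variation by (\ref{turning}). By Helly's theorem they converge pointwise along a subsequence. The limit curve then has unit dual speed, so $d_n\to d_C$. Therefore $d_C$ is $\CAT(1)$ on $\E_K$, and $\|\mu\|\geq K/\lambda$, which gives (iii). Geodesics shorter than $\pi$ are unique, hence are limits of $d_n$-geodesics. They inherit (\ref{midpoint}), as well as (\ref{turning}) and $u''+u\geq0$ in the sense of measures. Fenchel's inequality now gives (ii).

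Finally, if $C_n\to C$, convergence of subgradients gives a common bound $\lambda<1$. Smoothing each $C_n$ and taking a diagonal sequence proves continuity.
\end{proof}

\begin{proposition}\label{polynec}
If $C$ is polyhedral, then $d_C$ satisfies {\rm (\ref{cond}--i--ii$'$--iii)}. The hemispheres in {\rm (ii$'$)} are those of the ideal vertices.
\end{proposition}

\begin{proof}
Let $c$ lie on the $1$-skeleton of the tiling, and let $F$ be the face or edge of $C$ in the support plane at $c$. The directions at $c$ are the outward normals to $F$ in that plane. Angles between them are measured by turning along $\partial F$, an ideal vertex counting for $\pi$. The total angle is $2\pi+\operatorname{area}(F)$, whence (i).

Remove small half-balls around the ideal points, equivariantly. This gives a compact realization $C'$, and does not change $r$ outside the interiors of the ideal polygons $\Pi_v$. A geodesic arc across a hemisphere can be replaced by half of its boundary, which has the same length. So $\|\mu\|_{d_C}\geq\|\mu\|_{d_{C'}}>K$.

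Let $\gamma\subset\Tt$ be a closed geodesic of length $L$. Cut it at the points $c_j$ where it meets a vertex or crosses an edge. Each arc crosses a cell or is an edge. Over the straight segment $[c_j,c_{j+1}]$, build a Euclidean triangle whose apex is the corresponding vertex of $C$, or a point of the corresponding edge of $C$. The apex angle equals the length of the arc. (For a hemisphere the triangle is flat, with angles $0,\pi,0$.) If $\beta_j^\pm$ are the two base angles at $c_j$, then $L=\sum(\pi-\beta_j^--\beta_j^+)$.

Let $\omega_j\in[0,\pi]$ be the angle between the two segments at $c_j$. We claim that $\omega_j\geq\beta_j^-+\beta_j^+$, with equality only if they are consecutive sides of an ideal polygon $\Pi_v$. In the closed support hemisphere at $c_j$, let $H^\pm$ be the set of points seen from $c_j$ at an angle at most $\beta_j^\pm$ from the respective segment. Either $H^\pm$ is an ideal vertex of $F$, or it is the outer half-plane of the support line of $F$ whose normal is the respective direction of $\gamma$.

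Suppose $\omega_j\leq\beta_j^-+\beta_j^+$, so that $H^-$ meets $H^+$. If one of them is an ideal vertex, the other equals it or is bounded by a side of $F$ ending there. The two directions of $\gamma$ then make an angle less than $\pi$, which is impossible. The two support lines cannot coincide, since $\gamma$ does not backtrack and was not cut inside an edge that it follows. So they meet, at a finite or ideal point $\xi$, with an angle $\delta\geq0$. By Gauss--Bonnet, the turning of $\partial F$ between them is $\pi-\delta-A$, where $A$ is the area between $F$ and $\xi$. As $\gamma$ is geodesic, $\delta=A=0$. Thus $\xi$ is an ideal vertex of $F$, and the lines carry its two sides. This proves the claim.

Fenchel's inequality now gives $2\pi\leq\sum(\pi-\omega_j)\leq L$. If $L=2\pi$, the polygon $(c_j)$ is convex and each of its corners is a corner of an ideal polygon. It is then the boundary of a single one.
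\end{proof}

\section{The Stokes formula}\label{stokes}

\begin{proposition}\label{unique}
Let $C_1,C_2$ be realizations for the same $\mu$ and $K$, both compact or both polyhedral. Every equivariant isometry between their dual metrics is induced by a translation taking $C_1$ to $C_2$.
\end{proposition}

The isometry gives an equivariant, orientation-preserving, locally bi-Lipschitz homeomorphism $f$ of $\E_K$. In the polyhedral case it matches the hemispheres, by Proposition \ref{polynec}, and we define $f$ on each ideal polygon $\Pi_v$ by coning from $v$. We pull back by $f$ all quantities attached to $C_2$. The gradient of a convex function is continuous wherever it exists, so $g_1=g_2=:g$ almost everywhere. Put
$$\rho_j=\log r_j,\qquad w=\rho_2-\rho_1.$$

It suffices to show that $w$ is constant. Indeed, we then have $|dc_2|^2=r_2^2g+dr_2^2=e^{2w}|dc_1|^2$. So $f$ is holomorphic, hence affine in $z$. It is a translation because $\iota_1(\mu)=\iota_2(\mu)$. Its similarity ratio is $r_2/r_1$, so it takes $C_1$ to $C_2$.

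\subsection{The twisting angle}
Work at a point of differentiability with finite contact points $P_j=(x_j,y_j)\in\R^3$. Let $k=(0,0,1)$, and set
$$m_j=\frac{P_j-c_j}{r_j},\qquad \eta_j=\frac{dc_j+m_j\,dr_j}{r_j}.$$
Here $m_j$ is a unit vector and $dr_j=-\langle m_j,dc_j\rangle$. So $\eta_j$ maps the tangent plane, with the metric $g$, isometrically onto $m_j^\perp$. Let $R\in SO(3)$ be defined by $Rm_1=m_2$ and $R\eta_1=\eta_2$. If $q=(q_0,q_1,q_2,q_3)$ is a unit quaternion representing $R$, the \emph{twisting angle} is $\psi=2\arg(q_0+iq_3)$.

To compute it, choose a $g$-unit vector $\tau$, and let $J$ be the quarter turn for $g$. Put $\tan\vartheta_j=-\partial_\tau\rho_j$ and $\sigma_j=\arg\partial_\tau c_j$, as in Section \ref{necessary}. The vector $\cos\vartheta_j\,\eta_j(\tau)+\sin\vartheta_j\,m_j$ is horizontal, of argument $\sigma_j$. So, in terms of rotations about the three coordinate axes, the frame $(\eta_j(\tau),\eta_j(J\tau),m_j)$ equals $R_3(\sigma_j)R_1(\phi_j)R_2(\vartheta_j)$ for some $|\phi_j|<\pi/2$. In particular,
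\begin{equation}\label{foot}
x_j=c_j+r_je^{i\sigma_j}(\sin\vartheta_j-i\sin\phi_j\cos\vartheta_j).
\end{equation}
The quaternion of $R_1(\phi_2)R_2(\vartheta_2-\vartheta_1)R_1(-\phi_1)$ has first and last components
$$\cos\tfrac{\vartheta_2-\vartheta_1}2\cos\tfrac{\phi_2-\phi_1}2>0\quad\text{and}\quad\sin\tfrac{\vartheta_2-\vartheta_1}2\sin\tfrac{\phi_1+\phi_2}2.$$
Hence $\psi$ is well defined modulo $2\pi$, and with $a_j=\tan(\phi_j/2)$,
\begin{equation}\label{twist}
\psi=\sigma_2-\sigma_1+2\arctan\Big(H\tan\frac{\vartheta_2-\vartheta_1}{2}\Big),\qquad H=\frac{a_1+a_2}{1+a_1a_2}.
\end{equation}
Note that $H\in(-1,1)$ is strictly increasing in each $\phi_j$.

Since $f$ preserves orientation, $\arg\frac{f(z)-f(z')}{z-z'}$ has a continuous real determination on pairs $z\neq z'$. It is invariant under each $\gamma\in\Lambda_1$, being constant on the pairs $(z,z+\gamma)$. Letting $z'\to z$, we get a real determination of
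$$\sigma_2-\sigma_1=\arg(\partial_\tau z_2/\partial_\tau z_1)+K\operatorname{Im}(z_2-z_1).$$
Then (\ref{twist}) makes $\psi$ a real function, independent of $\tau$ by continuity. The periods of $w+i\psi$ are $K(\iota_2-\iota_1)$, which vanishes on $\mu$. So the classes of $dw$ and $d\psi$ in $H^1(T,\R)$ are linearly dependent, and Stokes' formula will read
\begin{equation}\label{stokeseq}
\int_T dw\wedge d\psi=0.
\end{equation}

\begin{observation}\label{jump}
Suppose the first derivatives jump across an arc with tangent $\tau$, while $\sigma_2-\sigma_1$ and the $\vartheta_j$ do not. Use superscripts $+$ and $-$ for the left and right sides. Since $2x_j$ is the gradient of a convex function of $c_j$, (\ref{foot}) gives $\phi_j^+\leq\phi_j^-$, strictly if $P_j$ jumps. Moreover, $\vartheta_2-\vartheta_1$ has the sign of $-\partial_\tau w$. By (\ref{twist}),
$$(\psi^+-\psi^-)\,\partial_\tau w\geq0.$$
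Equality holds only if $\partial_\tau w=0$ or if neither $P_1$ nor $P_2$ jumps.
\end{observation}

\subsection{Polyhedral realizations}
Superimpose the two tilings. On each piece with finite contact points we have $\eta_j=-dm_j$, so $R$ and $\psi$ are constant. On an ideal polygon $\Pi_v$, let $\psi$ be the constant angle through which $f$ turns the rays from $v$, with the real determination above. Along a side having $\Pi_v$ on its left, these rays have arguments $\sigma_j-\vartheta_j-\pi/2$. So (\ref{twist}) holds there with $H=-1$, and likewise with $H=1$ if $\Pi_v$ is on the right.

Observation \ref{jump} therefore applies to every edge $e$, and some $P_j$ jumps across each. Formula (\ref{stokeseq}) becomes $\sum_e(\psi^+-\psi^-)\int_edw=0$. Hence $w$ is constant on the $1$-skeleton. On a finite piece, $1/r_1$ and $1/r_2$ are restrictions of linear functions to the unit sphere. On an ideal polygon, $w$ is constant along rays. So $w$ is constant everywhere.

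\subsection{Compact realizations}
We first need some regularity. A related result for Euclidean convex surfaces is in \cite{rataj-zajicek}.

\begin{lemma}\label{dc}
Locally, the components of $N_1$ and $N_2$ are differences of convex functions of $c=c_1$.
\end{lemma}

\begin{proof}
Let $p,q$ be nearby points, $a$ their midpoint for the dual metric, and $b=(p+q)/2$. With $\Phi=\Phi_1$, put
$$\Delta=\Phi(p)+\Phi(q)-2\Phi(b)+|p-q|^2.$$
Dividing (\ref{midpoint}) for $C_1$ by $u(p)+u(q)$ gives
$$(\bar c,\bar\Phi)=(1-\varepsilon)\,(a,\Phi(a))+\varepsilon\,(\bar x,\bar\varphi),\qquad 0\leq\varepsilon<1.$$
The left member is within $O(|p-q|^2)$ of the mean of $(p,\Phi(p))$ and $(q,\Phi(q))$. The point $(\bar x,\bar\varphi)$ is an average of points $(x,|x|^2+y^2)$, where $y\geq y_0>0$ and $x$ lies in a Euclidean disk around $a$. Hence $\bar\varphi\geq\Phi(\bar x)+y_0^2$. By convexity of $\Phi$, we get $\varepsilon y_0^2\leq\bar\Phi-\Phi(\bar c)=O(\Delta)$. Therefore $|a-b|=O(\Delta)$.

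Let $F$ be the composite of $N_j$ with a linear form that is nonnegative on all vectors $X$; such forms span the dual space. The function $F$ is Lipschitz, so (\ref{midpoint}) for $C_j$ gives $F(p)+F(q)-2F(b)\geq-A\Delta$ for a constant $A$. Thus $F+A(\Phi+2|c|^2)$ is convex.
\end{proof}

So the $1$-jet $\jet$ of $(N_1,N_2)$ is locally bounded and of bounded variation, and $P_j,m_j,\eta_j,R$ are smooth functions of $\jet$. We use the following standard facts \cite[\S\S3.7--3.11]{afp}. The derivative of a $BV$ function is the sum of a diffuse part and a jump part. The diffuse part obeys the ordinary chain rule, and can be computed by slicing along lines. The jump part is carried by a rectifiable set, along which there are one-sided limits. Mollifications converge to the mean of these limits outside a set of zero length.

\begin{lemma}\label{lift}
Outside a discrete set $Z$, the real function $\psi$ is locally a smooth function of $\jet$. Observation \ref{jump} applies at almost every point of the jump set of $\jet$.
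\end{lemma}

\begin{proof}
Locally, choose a convex function $\Xi$ such that $\Xi\pm F$ is convex for each component $F$ of $N_1,N_2$. Fix a small $\varepsilon>0$. Let $Z$ be the set of points where the subdifferential of $\Xi$ has width at least $\varepsilon$ in all directions. Subdifferentials are locally bounded and have disjoint interiors, so $Z$ is locally finite.

Near a point outside $Z$, there is a constant direction $\tau$ in which $\partial_\tau\Xi$, and hence $\partial_\tau f$, oscillates by $O(\varepsilon)$. The difference quotients of $f$ in that direction then stay in a small disk away from $0$. So $\sigma_2-\sigma_1$ is given by a single branch of the argument, and (\ref{twist}) proves the first assertion.

At almost every jump point, the subdifferential of $\Xi$ is a segment. Derivatives in the direction perpendicular to it are continuous at that point, so this direction is the tangent to the jump set. Taking it as $\tau$ proves the second assertion.
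\end{proof}

In the next lemma and its proof, $d$ denotes the diffuse part of the derivative. From here to the end of the section, gradients are taken for $g$. Put $W_j=r_j/y_j=(1+|\nabla\rho_j|^2)^{1/2}$.

\begin{lemma}\label{diffuse}
The measure-valued bilinear forms $B_j=\langle dP_j,\eta_j\rangle/y_j$ are symmetric and nonnegative. Outside $Z$,
\begin{equation}\label{cr}
d\psi=\frac{(B_1+B_2)(J\nabla w,\cdot)}{1+W_1W_2+\langle\nabla\rho_1,\nabla\rho_2\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $j$. From $P=c+rm$ we get $dP=r(\eta+dm)$, which is perpendicular to $m$. So $B=\langle dx,dc\rangle/ry$. This is symmetric because $2\langle x,dc\rangle=d\Phi$ is closed. It is nonnegative by differentiating $\langle x(p)-x(q),c(p)-c(q)\rangle\geq0$ along lines.

Let $\Gamma=-k\times dP/y$ and $D=d+\Gamma\times$; this is the Levi-Civita connection of $\HH^3$. We have $\langle k,m\rangle=y/r$ and $\langle k,\eta\rangle=(y/r)\,d\rho$. The triple product formula and the symmetry of $B$ give
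$$\Gamma\times m=-dP/r,\qquad \Gamma\times\eta=-(dP/r)\wedge d\rho=-d\eta,$$
where forms are multiplied by the exterior product. Thus $Dm=-\eta$ and $D\eta=0$.

Write $dR\,R^{-1}=\Omega\times$, and put $\Upsilon=\Omega+\Gamma_2-R\Gamma_1$. Differentiating $Rm_1=m_2$ gives $\Upsilon\times m_2=0$, so $\Upsilon=\upsilon m_2$ for a scalar $1$-form $\upsilon$. Differentiating $R\eta_1=\eta_2$ then gives $\upsilon\wedge(m_2\times\eta_2)=0$, so $\upsilon=0$. Hence
\begin{equation}\label{parallel}
\Omega=R\Gamma_1-\Gamma_2,\qquad\text{that is,}\qquad D_2\circ R=R\circ D_1.
\end{equation}

Write $q=(q_0,\vec q\,)$. We have $dq=\frac12\Omega q$ and $k+Rk=2(q_0^2k+q_3\vec q+q_0\,\vec q\times k)$. With (\ref{parallel}), this yields
$$d\psi=\frac{\langle\Omega,k+Rk\rangle}{1+\langle k,Rk\rangle}=\frac{\det(Rk,\;k,\;R\,dP_1/y_1+dP_2/y_2)}{1+\langle k,Rk\rangle}.$$
In the positive frame given by $(\eta_2,m_2)$,
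\begin{equation}\label{verticals}
Rk=(\nabla\rho_1,1)/W_1,\qquad k=(\nabla\rho_2,1)/W_2.
\end{equation}
Substituting gives (\ref{cr}).
\end{proof}

We can now finish the proof of Proposition \ref{unique}. By (\ref{cr}) and (\ref{twist}), the variation of $\psi$ outside $Z$ is bounded on compact sets by a multiple of that of $\jet$. Points are removable for $BV$ functions in the plane, so $\psi$ is locally $BV$, with no mass on $Z$. Mollifying $w$ now justifies (\ref{stokeseq}).

The jump part of $dw\wedge d\psi$ is nonnegative by Observation \ref{jump}. By (\ref{cr}), its diffuse part is a positive multiple of $(B_1+B_2)(J\nabla w,J\nabla w)$. So both parts vanish. This means, first, that $B_j(J\nabla w,\cdot)=0$, so the diffuse part of $dw\wedge dP_j$ is zero. Second, $\partial_\tau w=0$ almost everywhere on the jump sets of $P_1$ and $P_2$.

Consider finally $\chi=\det(Rk,k,m_2)$, a $BV$ function on $T$. It jumps only where some $P_j$ does, so $dw\wedge d\chi$ has no jump part. Differentiate $\chi$ using $D_2$. The terms $D_2k=\Gamma_2\times k$ and $D_2(Rk)=R(\Gamma_1\times k)$ are linear in $dP_2$ and $dP_1$, so they disappear on wedging with $dw$. Only $D_2m_2=-\eta_2$ remains, and (\ref{verticals}) gives
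$$0=\int_Tdw\wedge d\chi=-\int_T\frac{|\nabla w|^2}{W_1W_2}\,d\!\operatorname{area}_g.$$
So $w$ is constant, and Proposition \ref{unique} is proved.

\section{Finding a realization}\label{existence}

\subsection{Compactness}

\begin{proposition}\label{limit}
Let $C_n$ be compact polyhedral realizations with cone angles $K_n\to K$. Suppose that their dual metrics $d_n$ have bounded area and converge uniformly to $d$. Assume either
\begin{enumerate}[\rm (A)]
\item that $d$ satisfies {\rm (\ref{cond}--i--ii--iii)}; or
\item that $d$ is a spherical cone metric satisfying {\rm (\ref{cond}--i--ii$'$--iii)}, and the number of orbits of faces of $C_n$ is bounded.
\end{enumerate}
Then a subsequence converges to a realization with dual metric $d$, which is compact in case {\rm (A)} and polyhedral in case {\rm (B)}.
\end{proposition}

\begin{proof}
By Gauss--Bonnet, $\partial C_n/\Lambda_n$ has the same area as $d_n$. Let $A_n$ be the vertical projection to the plane of the area measure of $\partial C_n$. Its density is $(1+|\nabla h_n|^2)^{1/2}/h_n^2$.

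Let $s_n$ be the smaller of $1/K_n$ and the length of a shortest nonzero vector of $\Lambda_n$. Replace $z$ by $z/s_n$. Now $C_n$ lies in $\HH_{K'_n}$ with $K'_n=s_nK_n\leq1$, and the lattice $\Lambda'_n=\Lambda_n/s_n$ has no nonzero vector shorter than $1$. We may assume $K'_n\to K'$.

The periodic functions $\hat r_n=r_n/|e^{K'_nz}|$ are less than $1/K'_n$, hence $2$-Lipschitz in $z$. Dual length is at most $\int|dz|/\hat r_n$. The $\hat r_n$ are uniformly bounded. This is clear if $K'_n=1$. Otherwise $\Lambda'_n$ contains a unit vector, and a large value of $\hat r_n$ would give a very short essential loop.

So, after arbitrary translations, we can extract a \emph{local limit}: $r_n\to r$ locally uniformly, and $A_n\to A$ weakly, with $A$ locally finite.

\smallskip
\emph{Step 1: local limits.} Suppose $C_n$ contains $(x_1,y)$ and $(x_2,y)$, where $|x_1-x_2|=s\leq y$. Let $S$ be a closed Euclidean square built on the middle third of $[x_1,x_2]$. On that side, $h_n\leq2y$ by convexity. On each segment of $S$ perpendicular to it, either $h_n\leq4y$ throughout, or $\int|h_n'|/h_n^2\geq1/(4y)$. Hence
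\begin{equation}\label{square}
A_n(S)\geq s^2/(144y^2).
\end{equation}
This has two consequences.
\begin{enumerate}[(a)]
\item If $A=0$, then $K'>0$ and $r(c)=|c-o|$. Indeed, otherwise the $C_n$ contain converging pairs of points on distinct vertical lines, contradicting (\ref{square}). For $K'=0$ such pairs exist because $r$ is bounded. For $K'>0$, join a contact point away from the axis to the axis.
\item If $r(x_0)=0$, then $r(c)/|c-x_0|\to1$ as $c\to x_0$. In particular the zeros of $r$ are isolated. Indeed, suppose $r(c)\leq(1-\delta)|c-x_0|$ for points $c$ tending to $x_0$. Apply (\ref{square}) above $x_0$ and a contact point at $c$, with $y=3|c-x_0|$, and let $n\to\infty$. We get infinitely many disjoint squares near $x_0$ whose $A$-measure is bounded below, a contradiction.
\end{enumerate}

\smallskip
\emph{Step 2: the covolume of $\Lambda'_n$ is bounded.} Let $E_n(z)$ be the dual distance from $z$ to $z+i$. These functions are uniformly bounded. Indeed, in any local limit, (b) gives a circle around $[0,i]$ that avoids the zeros of $r$. Its dual length stays bounded, so it encloses a subset of $\Tt$ of bounded diameter.

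Suppose the covolume tends to infinity. The mass of $A_n$ on $\mathbb{C}/\Lambda'_n$ is bounded. So, outside a proportion $o(1)$ of this torus, every choice of base points gives local limits with $A=0$. By (a), $K'>0$ and $\hat r_n\to1/K'$ near these points, where therefore $E_n\leq K'+o(1)$. Thus the mean of $E_n$ is at most $K'+o(1)$. By the triangle inequality along long vertical segments, this mean is at least $\|s_n\mu\|_{d_n}$. Hence $\|\mu\|_{d_n}\leq(1+o(1))K_n$, contradicting (\ref{cond}--iii).

\smallskip
\emph{Step 3: the limit is a realization.} Fix a local limit in which $\Lambda'_n$ converges to a lattice. A basis of that lattice is represented by loops avoiding the zeros of $r$. The corresponding classes in $H_1(T,\mathbb{Z})$ have bounded $d_n$-length, so they are constant along a subsequence. Thus $\iota_n/s_n$ converges to an isomorphism. Evaluating at $\mu$ shows that $s_n$ has a finite positive limit, and we undo the rescaling.

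Suppose $K>0$ and $r(c)=|c-o|$ at some point. The same then holds on the segment from $c$ to $o$, which has dual length zero. In the $z$-plane this segment is a half-line, so it returns arbitrarily near its origin modulo $\Lambda$. Closing it up and using Observation \ref{lengths}, we get arbitrarily short essential loops, which is absurd. So $\sup r/|c-o|<1$. For every $K\geq0$, it follows that the convex functions $|x|^2+h_n^2$ are locally bounded. Their limit defines a realization $C$, whose ideal points are isolated by (b). In case (B), the limits of the half-balls bounded by the faces of $C_n$ show that $C$ is polyhedral.

\smallskip
\emph{Step 4: its dual metric is $d$.} Let $\Psi_n:\E_{K_n}\to(\Tt,d_n)$ be the equivariant isometries. They are locally equi-Lipschitz on the connected set $\{r>0\}$. Up to deck transformations and extraction, they converge there to an equivariant map $\Psi$. By Observation \ref{lengths}, $\Psi$ does not increase dual length.

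Let $\gamma$ be a Jordan curve in $\{r>0\}$ surrounding an ideal point $x_0$. We claim:
\begin{equation}\label{antipode}
\text{every point of $\Psi(\gamma)$ is at distance at least $\pi$ from another one.}
\end{equation}
Otherwise, for large $n$, we can cone $\gamma$ off from one of its points by $d_n$-geodesics of length at most $\pi-2\delta$. These vary continuously, so one of them passes through $x_0$. Since $u_n''+u_n\geq0$ along it, $u_n(x_0)\leq\max_\gamma u_n/\sin\delta$. This contradicts $r_n(x_0)\to0$. Note that a loop of length at most $2\pi$ with property (\ref{antipode}) is an isometrically embedded circle of length $2\pi$.

In case (A), suppose there is an ideal point. By (b), small circles around it have dual length at most $2\pi+o(1)$. Modulo deck transformations, their images accumulate on a closed geodesic of length $2\pi$, contradicting (\ref{cond}--ii). So $C$ is compact, and $\Psi$ is an isometry by the continuity in Proposition \ref{compactnec}.

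In case (B), for ideal $v$, (\ref{antipode}) shows that $\Psi$ maps $\partial\Pi_v$ isometrically onto a closed geodesic. This geodesic bounds a hemisphere by (\ref{cond}--ii$'$), and we extend $\Psi|_{\partial\Pi_v}$ isometrically to the hemisphere of $v$. For finite $v$, convexity gives $\nabla r_n\to\nabla r$ locally uniformly inside $\Pi_v$, so $\Psi$ is a local isometry there. We obtain a map $(T,d_C)\to(T,d)$ of degree one that is locally isometric on each cell. It preserves orientation on each cell, because the $\Psi_n$ do. It is therefore a branched covering of degree one, hence an isometry.
\end{proof}

\subsection{Deforming the cone angle}

\begin{proposition}\label{finite}
A spherical cone metric $d$ satisfying {\rm (\ref{cond}--i--ii--iii)} is the dual metric of a compact polyhedral realization.
\end{proposition}

\begin{proof}
Theorem A of \cite{fillastre-izmestiev} states that a spherical cone metric on the torus, whose cone angles and contractible closed geodesics all exceed $2\pi$, is the dual metric of a convex polyhedral cusp. After a similarity, this is the case $K=0$. By Proposition \ref{limit}, the set of angles in $[0,K]$ for which $d$ is realized is closed. We show that it is open.

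Allow negative angles as well. The map $z\mapsto-z$ exchanges $(\mu,-K)$ and $(-\mu,K)$, so Proposition \ref{unique} still holds. Let $C$ realize $d$, with $n$ orbits of faces. Perturb the angle, the map $\iota$, and the centers and radii of the $n$ half-balls, keeping one center fixed. This gives an open subset of $\R^{3n+1}$ consisting of distinct compact polyhedral realizations with $n$ labelled orbits of faces.

Triangulate the cells of $d_C$ by diagonals, obtaining $3n$ edges. After perturbation, each old cell is replaced by a union of new cells with no interior vertex, which is a nearby convex spherical polygon. So the triangulation persists. Its edge lengths vary continuously and determine the dual metric. Together with the cone angle, they define a continuous map to $\R^{3n+1}$. This map is injective by Proposition \ref{unique}, hence open by invariance of domain.
\end{proof}

\subsection{Approximation}
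To finish the proof of Theorem \ref{main}, we approximate $d$ by spherical cone metrics $d_n$ satisfying (i) and (ii). Condition (iii) then holds for large $n$ by Observation \ref{uniform}, and Propositions \ref{finite} and \ref{limit} give a realization of $d$.

In case (A), we use \cite[Theorem 1.4]{chrt}. It states that a locally $\CAT(1)$ surface is a uniform limit of smooth metrics of curvature at most $1$, such that the upper limit of the areas of any compact set is its area for $d$. Triangulate each smooth metric finely by geodesic triangles with angles bounded below, and replace these by spherical comparison triangles. This gives cone metrics $d_n$ satisfying (i), which are $(1+o(1))$-bi-Lipschitz to the smooth ones.

If (ii) failed for infinitely many $n$, Fact \ref{systole} would give isometrically embedded circles of length at most $2\pi$. By Gauss--Bonnet each encloses an area of at least $2\pi$, so they cannot shrink to a point. Modulo deck transformations, they would accumulate on such a circle for $d$, a contradiction.

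In case (B), we lengthen the edges, in the spirit of \cite{rivin}. Let $Q\subset\Tt$ be the complement of the open hemispheres. Divide it equivariantly into small geodesic triangles and edges, with all cone points among the vertices. Multiply all edge lengths by $1+1/n$. Fill each lengthened equator with a \emph{cap}, that is, a spherical cone of radius $\pi/2$ around a \emph{pole}. By comparison with curvature $(1+1/n)^{-2}$, the angles of the triangles increase. So the resulting metrics $d_n$ satisfy (i). They have boundedly many cone points and are $(1+o(1))$-bi-Lipschitz to $d$.

If (ii) fails, we get as before closed $d_n$-geodesics $\gamma_n$ of length at most $2\pi$ converging to the boundary of a hemisphere. They avoid all poles, and wind around the pole of that hemisphere. Push each arc of $\gamma_n$ across a cap radially to the boundary; its length remains $\pi$. By Reshetnyak's majorization theorem, each enlarged triangle maps onto the original one by a $(1+1/n)^{-1}$-Lipschitz map that is linear on the sides. We obtain a noncontractible loop in $Q$ of $d$-length less than $2\pi$. But $(\Tt,d)$ is $\CAT(1)$, so this loop can be coned off by geodesics shorter than $\pi$. These are too short to cross a hemisphere, so they stay in $Q$. This contradiction completes the proof of Theorem \ref{main}.

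\section{Hyperideal vertices}\label{angles}

We deduce Corollary \ref{hyperideal} in the way that Hodgson \cite{hodgson} deduced Andreev's theorem from \cite{hodgson-rivin}. Give the edges of $G^*$ the lengths $\alpha(e)$, and fill each dual face with a cap. The resulting metric $d_\alpha$ is the dual metric of any hyperideal realization with angles $\alpha$. Each cap contributes an angle $\pi$ at each of its corners. So paths in $G^*$ without backtracking are local geodesics, and (a) is equivalent to (\ref{cond}--i).

Every geodesic arc across a cap has length $\pi$, and any two boundary points of a cap are joined through the pole by a path of length $\pi$. Hence (d) is equivalent to (\ref{cond}--iii).

Suppose there is a realization. Then (b) follows from Proposition \ref{polynec}. Consider a path violating (c). If its ends are less than $\pi$ apart along the boundary of the cap, it contradicts the uniqueness of short geodesics in a $\CAT(1)$ space. Otherwise it forms, with two radii, a closed geodesic of length at most $2\pi$ through a pole. This contradicts Proposition \ref{polynec}.

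Conversely, assume (a)--(d). Let $\gamma\subset\Tt$ be an isometrically embedded circle of length at most $2\pi$. It has at most two arcs across caps. Two arcs in the same cap would meet at an angle less than $\pi$. Two arcs in different caps would have their common ends on one edge, of length less than $\pi$. If there is exactly one arc, then $\gamma$ leaves the cap at a corner, along an edge outside the cap, and its first return contradicts (c). So $\gamma$ lies in $G^*$, and by (b) it bounds a cap of perimeter $2\pi$. With Fact \ref{systole}, this proves (\ref{cond}--ii$'$). Theorem \ref{main} now gives a unique polyhedral realization of $d_\alpha$.

The edges of its dual tiling are geodesic arcs shorter than $\pi$ between cone points, with no cone point inside. The only such arcs are the edges of $G^*$ and the radii from singular poles to corners. If one of these were missing, some cell other than a hemisphere would have an angle of at least $\pi$ at a cone point, which is impossible. So the realization has the required combinatorics and angles.

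Finally, let $\alpha_n\to\alpha$ within the set (a)--(d). Approximate each realization as in Section \ref{existence}, with a number of faces independent of $n$, and apply Proposition \ref{limit} to a diagonal sequence. By uniqueness, the realizations converge. The angles clearly depend continuously on the realization, so Corollary \ref{hyperideal} is proved.

\end{document}
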